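# Refined wall-crossing from the pentagon relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakanishi proved that the consistency relations of a cluster scattering diagram follow from the pentagon relation, and he formulated pentagon and fission relations for quantum cluster scattering diagrams. We prove that these relations, together with commutation, generate all consistency relations in the quantum case, in any rank and for every skew-symmetrizable exchange matrix. More generally, they generate to every order all identities among admissible quantum dilogarithms. In rank two, the scattering can be carried out without introducing inverses.

## 1. Introduction

Identities among quantum dilogarithms govern wall-crossing for refined Donaldson–Thomas invariants [KS1] and the construction of quantum theta functions [Man, DM]. The basic example is the pentagon identity [FK], which comes from the quiver with two vertices and one arrow. With three or more arrows the identity has infinitely many factors, whose slopes are dense in an interval. One would like to know whether such identities are new, or whether they follow from the pentagon.

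For classical cluster scattering diagrams, Nakanishi showed that they follow from the pentagon [N1]. In [N2] he found the quantum versions of the relations needed. He used them to compute consistency relations in rank two, completely in finite and affine type and in low degree otherwise. To our knowledge, the quantum analogue of his theorem has remained open beyond these cases. The difficulty is that a quantum dilogarithm carries an extra parameter, its *interval*. The pentagon relation creates factors whose intervals are too large for it to be applied to them again.

In this paper we prove the quantum analogue in general. It is a special case of a statement about arbitrary products of quantum dilogarithms, which we explain first.

### 1.1. Quantum dilogarithms and their relations

Fix a lattice $N=\mathbb Z^r$ with basis $e_1,\dots,e_r$ and an integer-valued skew form $\omega$. Let $N^+$ be the set of non-zero vectors with non-negative coordinates. The *degree* $|n|$ of $n\in N^+$ is the sum of its coordinates.

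The completed quantum torus consists of formal sums $\sum c_ny^n$ over $n\in N^+\cup\{0\}$, with $c_n\in\mathbb Q(q)$ and
$$y^ny^{n'}=q^{\omega(n,n')}y^{n+n'}.$$
Let $G$ be the group of sums with constant term $1$. We write $g\equiv_\ell g'$ if $g$ and $g'$ agree in all degrees at most $\ell$.

For $n\in N^+$, $a\in\mathbb Z_{>0}$ and $b\in\mathbb Z$, the quantum dilogarithm of *class* $n$, *interval* $a$ and *shift* $b$ is
$$\Psi_{a,b}[n]=\exp\Bigg(\sum_{j\ge1}\frac{(-1)^{j-1}}{j}\,\frac{q^{jb}y^{jn}}{q^{ja}-q^{-ja}}\Bigg)\in G .$$
These elements satisfy the following relations [N2, Section 2.3].

**(C) Commutation.** If $\omega(n,n')=0$, then $\Psi_{a,b}[n]$ and $\Psi_{a',b'}[n']$ commute.

**(P) Pentagon.** If $\omega(n,n')=c>0$, then
$$\Psi_{c,b}[n]\,\Psi_{c,b'}[n']=\Psi_{c,b'}[n']\,\Psi_{c,b+b'}[n+n']\,\Psi_{c,b}[n].$$

**(F) Fission.** For every $p\ge1$,
$$\Psi_{a,b}[n]=\prod_{t=1}^{p}\Psi_{pa,\;b+(2t-p-1)a}[n].$$
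Read from right to left, this relation is called *fusion*.

To say what it means for an identity to follow from these relations, introduce formal *letters* $\psi_{a,b}[n]$. The degree of a letter is the degree of its class. A *word* is a finite product of letters and their inverses, and it is *positive* if no inverses occur. Its *value* $\operatorname{ev}(w)\in G$ is obtained by replacing each $\psi$ by $\Psi$.

Let $\Gamma_\ell$ be the group generated by the letters, subject to (C), (P), (F) and the deletion of letters of degree greater than $\ell$. Let $\Gamma_\ell^+$ be the monoid with the same presentation. Words which are equal in $\Gamma_\ell$ or in $\Gamma_\ell^+$ have the same value up to degree $\ell$.

A letter $\psi_{a,b}[n]$ is *admissible* if $a$ divides $\omega(n,n')$ for every $n'\in N$. In particular, every letter of interval $1$ is admissible.

**Theorem A.** *Let $w$ and $w'$ be words in admissible letters, and let $\ell\ge1$. If $\operatorname{ev}(w)\equiv_\ell\operatorname{ev}(w')$, then $w=w'$ in $\Gamma_\ell$.*

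Thus any identity between products of admissible quantum dilogarithms, with finitely many factors in each degree, follows to each order from finitely many applications of (C), (P) and (F).

Wall-crossing formulas also involve the series $\Psi^-_{a,b}[n]$, obtained from $\Psi_{a,b}[n]^{-1}$ by replacing $y^n$ with $-y^n$. Comparing logarithms gives $\Psi^-_{a,b}[n]=\Psi_{a,b}[n]\,\Psi^-_{2a,2b}[2n]$, and hence
$$\Psi^-_{a,b}[n]=\prod_{h\ge0}\Psi_{2^ha,\,2^hb}[2^hn].\tag{1.1}$$
With these factors written as in (1.1), Theorem A applies to every refined wall-crossing formula for a quiver whose Donaldson–Thomas invariants lie in $\mathbb Z[q^{\pm1}]$.

### 1.2. Quantum cluster scattering diagrams

Let $B=(b_{ij})$ be an integer $r\times r$ matrix, and let $d_1,\dots,d_r$ be positive integers with $d_ib_{ij}=-d_jb_{ji}$. Put
$$\omega(e_i,e_j)=d_ib_{ij},\qquad d(n)=\gcd(d_1n_1,\dots,d_rn_r).\tag{1.2}$$
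These are the conventions of [N2], after replacing $q$ by a power of itself to clear denominators. Our $d(n)$ corresponds to the interval $1/\delta(n)$ used there.

A *wall* consists of a closed rational polyhedral cone $\mathfrak d\subset\operatorname{Hom}(N,\mathbb R)$ spanning a hyperplane $n^\perp$, with $n\in N^+$ primitive, together with an element of $G$ which is a series in $y^n$. It is *incoming* if $\omega(-,n)\in\mathfrak d$. A *scattering diagram* is a collection of walls, only finitely many of which are non-trivial up to any given degree.

A point $\theta$ of a hyperplane $n^\perp$ is *general* if it lies on no other rational hyperplane. We write $f_\theta$ for the product of the elements attached to the walls containing $\theta$. A diagram is *consistent* if, for every generic loop,
$$\prod f_\theta^{\pm1}=1.\tag{1.3}$$
Here the product is taken in order over the crossing points, and the signs record the directions of crossing.

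Up to equivalence, there is a unique consistent diagram $\mathfrak D_B$ whose incoming walls are the $(e_i^\perp,\Psi_{d_i,0}[e_i])$; see [KS3, GHKK, DM] and [N2, Section 3.1]. This is the *quantum cluster scattering diagram*, and the identities (1.3) are its *consistency relations*.

**Corollary B.** *Let $B$ be any skew-symmetrizable matrix. Each function $f_\theta$ of $\mathfrak D_B$ is a product of integer powers of the elements $\Psi_{d(n),b}[n]$ with $\theta(n)=0$, with finitely many factors in each degree. Written in these factors, every consistency relation of $\mathfrak D_B$ holds in $\Gamma_\ell$ for every $\ell$.*

The exponents can be negative; see Remark 3.2. So inverses are unavoidable in this statement. For two initial walls, however, the scattering itself needs none.

Call a positive word *ordered* if $\omega(n,n')\le0$ whenever a letter of class $n$ stands to the left of a letter of class $n'$.

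**Theorem C.** *Let $\Lambda\subset N$ be a sublattice of rank two, and let $c\ge1$ divide all values of $\omega$ on $\Lambda$. Every positive word whose classes lie in $\Lambda$ and whose intervals divide $c$ is equal in $\Gamma^+_\ell$ to an ordered positive word.*

This applies to the product of the two initial dilogarithms of every exchange matrix of rank two.

The main step in the proof of Theorem A is to exchange two letters. We split both by fission and work in the sublattice spanned by their classes, where the letters created by (P) can be exchanged again. To return to the original lattice, we must fuse the result back to small intervals. An integrality property of the values shows that this is always possible. A descending induction on degree, carried out for all lattices at once, combines these two steps.

### 1.3. Future directions

Corollary B does not determine the signs of the exponents. The exact condition on $B$ for their positivity is a separate problem [N3, Problem 12.10(1)], which we do not settle.

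Our reduction is also made one order at a time. It would be interesting to know whether it can be organised into a finite recursion for wild matrices, and how the number of moves grows with $\ell$.

### 1.4. Related work

- The classical theorem is due to Nakanishi [N1], and the classical affine cases of rank two are treated by Matsushita [Mat]. Theorem C is a quantum version of the ordering lemma of [N1].
- Passing to the sublattice spanned by two classes is the change-of-lattice trick of [GHKK, Appendix C]. The integrality lemmas of Section 2 are elementary versions of a familiar principle; compare the admissible series of [KS2] and the skew-symmetric theory of [DM].
- Negative coefficients in the skew-symmetrizable case were found in [LLRZ], and were explained through scattering diagrams in [CFM, N2].
- The proof of Theorem C uses a positivity theorem of Tang [T], stated as Proposition 4.1. Theorem A and Corollary B use no positivity results.

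## 2. Integral elements of the quantum torus

### 2.1. Lattice data

The induction changes both the lattice and the permitted intervals, so we work in the following generality.

**Setting 2.1.** A *datum* is a pair $(\Lambda,M)$, where $\Lambda\subset N$ is a sublattice and $M\subset\operatorname{Hom}(\Lambda,\mathbb Z)$ is a subgroup of finite index containing $\omega(n,-)|_\Lambda$ for every $n\in\Lambda$.

Put $\Lambda^+=\Lambda\cap N^+$. For $n\in\Lambda^+$, let $d(n)$ be the positive generator of the group $\{\mu(n):\mu\in M\}$. A letter $\psi_{a,b}[n]$ is *adapted* to the datum if $n\in\Lambda^+$ and $a$ divides $d(n)$.

By the condition on $M$,
$$d(n)\mid\omega(n,n')\qquad\text{for all }n\in\Lambda^+,\ n'\in\Lambda.\tag{2.1}$$

We use three examples.

1. The *cluster datum* has $\Lambda=N$ and $M=\bigoplus_i\mathbb Z\,d_ie_i^*$. Its function $d$ is the one in (1.2).
2. For $K\ge1$, take $\Lambda=N$ and $M=\omega(N,-)+K\operatorname{Hom}(N,\mathbb Z)$. Every admissible letter whose interval divides $K$ is adapted to this datum.
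3. Let $n,n'\in N^+$ with $c=|\omega(n,n')|\neq0$. Their *plane datum* has $\Lambda'=\mathbb Zn+\mathbb Zn'$ and $M'=c\operatorname{Hom}(\Lambda',\mathbb Z)$. Its function is $d'(in+jn')=c\gcd(i,j)$.

### 2.2. The integral group

Fix a datum $(\Lambda,M)$. Let $R$ be the ring of sums $\sum c_ny^n$ with $n\in\Lambda^+\cup\{0\}$ and $c_n\in\mathbb Z[q^{\pm1}]$. An element of $R$ with constant term $1$ is invertible in $R$.

Each $\mu\in M$ defines an automorphism $\sigma_\mu(y^n)=q^{2\mu(n)}y^n$ of the algebra of all series supported on $\Lambda$. Define
$$G(\Lambda,M)=\{g\in G\text{ supported on }\Lambda\;:\;g\,\sigma_\mu(g)^{-1}\in R\text{ for all }\mu\in M\}.$$

**Lemma 2.2.** *The set $G(\Lambda,M)$ is a group, and it contains the value of every adapted letter.*

*Proof.* Let $g\in G(\Lambda,M)$ and $n\in\Lambda^+$, and put $\nu=\omega(n,-)|_\Lambda\in M$. Then
$$gy^ng^{-1}=g\,\sigma_\nu(g)^{-1}y^n\in R.$$
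So conjugation $\operatorname{Ad}_g$ preserves $R$. Since $\operatorname{Ad}_g-\mathrm{id}$ raises degrees, $\operatorname{Ad}_g$ is bijective on $R$.

For $g,h\in G(\Lambda,M)$ and $\mu\in M$, we have
$$gh\,\sigma_\mu(gh)^{-1}=\operatorname{Ad}_g\!\big(h\sigma_\mu(h)^{-1}\big)\cdot g\sigma_\mu(g)^{-1},\qquad g^{-1}\sigma_\mu(g)=\operatorname{Ad}_g^{-1}\!\big(\sigma_\mu(g)g^{-1}\big).$$
Both lie in $R$, so $G(\Lambda,M)$ is a group.

Now let $\psi_{a,b}[n]$ be adapted, and write its value as a series $F(Z)$ in $Z=q^by^n$. Taking logarithms gives
$$F(q^{2a}Z)=(1+q^aZ)F(Z).$$
For $\mu\in M$ we have $\mu(n)=ka$ with $k\in\mathbb Z$, so $\sigma_\mu F(Z)=F(q^{2ka}Z)$. Thus $F(Z)\,\sigma_\mu(F(Z))^{-1}$ is a finite product of factors $(1+q^sZ)^{\pm1}$ with $s\in\mathbb Z$. It therefore lies in $R$. $\square$

**Lemma 2.3.** *Let $k\ge1$, and suppose that $g\in G(\Lambda,M)$ satisfies $g\equiv_k1+\sum_{|n|=k}c_ny^n$. Then*
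$$\big(q^{d(n)}-q^{-d(n)}\big)\,c_n\in\mathbb Z[q^{\pm1}]$$
*for every $n\in\Lambda^+$ of degree $k$.*

*Proof.* Choose $\mu\in M$ with $\mu(n)=d(n)$. The coefficient of $y^n$ in $g\,\sigma_\mu(g)^{-1}$ is $(1-q^{2d(n)})c_n$. $\square$

## 3. Exchanging quantum dilogarithms

For the rest of the paper, fix $\ell\ge1$.

### 3.1. Letters of a single class

Letters of the same class commute by (C). For $P=\sum_bP_bq^b\in\mathbb Z[q^{\pm1}]$, we may therefore define
$$\psi_a[P;n]=\prod_b\psi_{a,b}[n]^{P_b}.$$
Its value satisfies
$$\operatorname{ev}\big(\psi_a[P;n]\big)\equiv_{|n|}1+\frac{P}{q^a-q^{-a}}\,y^n.\tag{3.1}$$

**Lemma 3.1.** *If $P/(q^a-q^{-a})=P'/(q^{a'}-q^{-a'})$, then $\psi_a[P;n]=\psi_{a'}[P';n]$ in $\Gamma_\ell$. If $P$ and $P'$ have non-negative coefficients, the equality also holds in $\Gamma_\ell^+$.*

*Proof.* Applying (F) to each letter gives
$$\psi_a[P;n]=\psi_{pa}\Big[P\cdot\frac{q^{pa}-q^{-pa}}{q^a-q^{-a}};\,n\Big].$$
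After fission to the common interval $aa'$, the two products therefore consist of the same letters with the same exponents. $\square$

**Remark 3.2.** Let $d_1=2$, $d_2=3$ and $\omega(e_2,e_1)=6$. To exchange $\psi_{3,0}[e_2]$ and $\psi_{2,0}[e_1]$, we split both to interval $6$ and apply (P) six times. In class $e_1+e_2$, this produces
$$\psi_6\big[(q^4+1+q^{-4})(q^3+q^{-3});\,e_1+e_2\big]=\psi_1\big[q^2-1+q^{-2};\,e_1+e_2\big].$$
In higher rank, another class may have pairing $1$ with $e_1+e_2$. The letters on the left then cannot be exchanged with it by (P), whatever further fission is applied. We have to pass to the right-hand side, which contains an inverse.

### 3.2. Collecting letters by degree

Let $u,v$ be letters adapted to a datum, with classes $n,n'$. A *mixed class* is a vector $in+jn'$ with integers $i,j\ge1$.

We say that $u,v$ have the *exchange property* for the datum if each of the four commutators $[u^{\pm1},v^{\pm1}]$ is equal in $\Gamma_\ell$ to a word in adapted letters of mixed class.

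**Lemma 3.3.** *Let $(\Lambda,M)$ be a datum, and let $S\subset\Lambda^+$ be closed under addition. Suppose that every pair of adapted letters with classes in $S$ has the exchange property. For $k\ge1$, let $H_k\subset\Gamma_\ell$ be the subgroup generated by the adapted letters of degree at least $k$ with class in $S$. Then every $h\in H_k$ can be written as*
$$h=\Bigg(\prod_{m\in S,\ |m|=k}\psi_{d(m)}[P_m;m]\Bigg)h',\qquad P_m\in\mathbb Z[q^{\pm1}],\quad h'\in H_{k+1}.$$

*Proof.* Commutators of generators of $H_k$ and their inverses lie in $H_{2k}\subset H_{k+1}$. Hence $H_{k+1}$ is normal in $H_k$, and the quotient is abelian. The quotient is generated by the adapted letters of degree $k$ with class in $S$. By (F), each such letter of class $m$ is a product of letters of interval $d(m)$. $\square$

### 3.3. The exchange property

**Proposition 3.4.** *For every datum, every pair of adapted letters has the exchange property.*

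*Proof.* Let $u,v$ be adapted to $(\Lambda,M)$, with classes $n,n'$. Put
$$s=|n|+|n'|,\qquad c=|\omega(n,n')|.$$
If $c=0$, the claim follows from (C), so assume that $c>0$.

We use descending induction on $s$, for all data simultaneously. The case $s>\ell$ is proved directly in Step 1. When $s\le\ell$, we assume the proposition for all pairs of total degree greater than $s$.

Let $(\Lambda',M')$ be the plane datum of $n,n'$, with function $d'$. Let $S$ be the set of mixed classes. Let $H\subset\Gamma_\ell$ be generated by the letters adapted to $(\Lambda',M')$ whose classes lie in $S$.

*Step 1: the four commutators lie in $H$.* Let $L$ be the subgroup generated by $H$ and by all letters $\psi_{c,b}[n]$ and $\psi_{c,b}[n']$ with $b\in\mathbb Z$. These letters are adapted to the plane datum, since $d'(n)=d'(n')=c$. By (2.1), the intervals of $u$ and $v$ divide $c$. So $u,v\in L$ by (F).

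We claim that $H$ is normal in $L$. If $s>\ell$, then all letters of mixed class have been deleted, and $H$ is trivial. Suppose that $s\le\ell$. Let $x$ be one of the letters $\psi_{c,b}[n]$ or $\psi_{c,b}[n']$, and let $z$ be a generator of $H$. Their total degree exceeds $s$, so they have the exchange property for the plane datum. Their mixed classes lie in $S$. Thus conjugation by $x^{\pm1}$ sends $z$ into $H$, which proves the claim.

The letters $\psi_{c,b}[n+n']$ belong to $H$, since $d'(n+n')=c$. Relations (P) and (C) now show that $L/H$ is abelian. This proves Step 1. If $s>\ell$, it also proves the proposition.

*Step 2: returning to the original datum.* Assume that $s\le\ell$, and let $h$ be one of the four commutators. Any two classes in $S$ have total degree at least $2s>s$. By induction, Lemma 3.3 therefore applies to the plane datum and $S$. It gives a filtration
$$H=H_s\supset H_{s+1}\supset\dots\supset H_{\ell+1}=1.$$

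We show by increasing induction on $k$ that
$$h=w_kh_k\qquad(s\le k\le\ell+1),\tag{3.2}$$
where $h_k\in H_k$ and $w_k$ is a word in letters of mixed class adapted to $(\Lambda,M)$. By Step 1, we may take $w_s=1$ and $h_s=h$.

Suppose that (3.2) holds for some $k\le\ell$. Lemma 3.3 gives
$$h_k=\Bigg(\prod_{m\in S,\ |m|=k}\psi_{d'(m)}[P_m;m]\Bigg)h_{k+1},\qquad h_{k+1}\in H_{k+1}.$$
On the other hand, $h_k=w_k^{-1}h$ is represented by a word in letters adapted to $(\Lambda,M)$. The value $g$ of this word lies in $G(\Lambda,M)$ by Lemma 2.2. Comparing the two expressions and using (3.1), we obtain
$$g\equiv_k1+\sum_{m\in S,\ |m|=k}\frac{P_m}{q^{d'(m)}-q^{-d'(m)}}\,y^m .$$
By Lemma 2.3, there are $Q_m\in\mathbb Z[q^{\pm1}]$ such that
$$\frac{P_m}{q^{d'(m)}-q^{-d'(m)}}=\frac{Q_m}{q^{d(m)}-q^{-d(m)}}.$$
Lemma 3.1 then gives $\psi_{d'(m)}[P_m;m]=\psi_{d(m)}[Q_m;m]$ in $\Gamma_\ell$. So (3.2) holds for $k+1$, with
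$$w_{k+1}=w_k\prod_{m\in S,\ |m|=k}\psi_{d(m)}[Q_m;m].$$
Since $H_{\ell+1}$ is trivial, we conclude that $h=w_{\ell+1}$. $\square$

## 4. Ordering without inverses

In this section we prove Theorem C. All words are positive, and we delete letters of degree greater than $\ell$ whenever they appear.

Let $\Lambda$ be a sublattice of rank two on which $\omega$ is non-zero. The set $\Lambda^+$ lies in an open half-plane, so the relation $\omega(n,n')\le0$ totally orders its rays. In particular, a word which is not ordered contains an adjacent pair of letters in the wrong order.

### 4.1. Positivity for two walls

We use the following result of Tang, translated into our notation.

**Proposition 4.1** ([T, Lemma 2.1, Theorem 4.2 and the proof of Proposition 5.1]). *Suppose that $\omega(n,n')>0$, that $a$ and $a'$ divide $\omega(n,n')$, and that one of $a,a'$ divides the other. Then*
$$\Psi_{a,b}[n]\,\Psi_{a',b'}[n']=\Psi_{a',b'}[n']\cdot F\cdot\Psi_{a,b}[n],$$
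*where $F$ is an ordered product of factors $\Psi_{e,\beta}[in+jn']$ and $\Psi^-_{e,\beta}[in+jn']$, finitely many in each degree. Here $i,j\ge1$, $\beta\in\mathbb Z$, and*
$$e=\begin{cases}\gcd(a,ja')&\text{if }a'\mid a,\\ \gcd(ia,a')&\text{if }a\mid a'.\end{cases}$$

Tang treats the case $a=ka'$ with $b=b'=0$. He shows that, at interval $a$, the multiplicities in class $in+jn'$ form a non-negative combination of principal specialisations of Schur polynomials of degree $j$ in $k$ variables. His Lemma 2.1 fuses these to interval $a'\gcd(j,k)$ with non-negative multiplicities.

General shifts are obtained by rescaling $y^n$ and $y^{n'}$. The case $a\mid a'$ follows by applying the anti-automorphism $y^{in+jn'}\mapsto y^{jn+in'}$.

### 4.2. Ordered words

**Lemma 4.2.** *Start with a word with classes in $\Lambda^+$. Repeatedly replace an adjacent pair of letters $uv$ in the wrong order by $vwu$, where the letters of $w$ have mixed classes for $u,v$. Then the process terminates.*

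*Proof.* For $2\le s\le2\ell$, let $I_s$ count the pairs of letters of total degree $s$, adjacent or not, which stand in the wrong order. Consider a replacement of a pair of total degree $s$. It creates only letters of degree at least $s$, and these occur only in pairs of total degree greater than $s$.

Hence $I_s$ drops by one, and $I_{s'}$ is unchanged for $s'<s$. The vector $(I_2,\dots,I_{2\ell})$ therefore decreases lexicographically at each step. $\square$

**Lemma 4.3.** *Two ordered words with classes in $\Lambda^+$ whose values agree up to degree $\ell$ are equal in $\Gamma_\ell^+$.*

*Proof.* By (F), we may give all letters of both words a common interval $a$. By (C), we may then write the words as $\prod_m\psi_a[P_m;m]$ and $\prod_m\psi_a[P'_m;m]$, with the classes in the same order.

Suppose that $P_m\ne P'_m$ for some $m$, and choose such an $m$ of least degree. By (3.1), the coefficients of $y^m$ in the two values differ by $(P_m-P'_m)/(q^a-q^{-a})$. This contradicts the hypothesis. $\square$

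### 4.3. Positive exchange

Let $c$ divide all values of $\omega$ on $\Lambda$. Call a letter of class $n\in\Lambda^+$ *dyadic* for $(\Lambda,c)$ if its interval has the form $2^hc$ with $h\ge0$ and divides $\omega(n,m)$ for every $m\in\Lambda$.

**Proposition 4.4.** *Let $u,v$ be dyadic letters with classes $n,n'$, where $\omega(n,n')>0$. Then $uv=vwu$ in $\Gamma_\ell^+$ for some positive word $w$ in dyadic letters of mixed class.*

*Proof.* We may assume that $|n|,|n'|\le\ell$. We use descending induction on $s=|n|+|n'|\le2\ell$, for all pairs $(\Lambda,c)$ simultaneously.

Put $c'=\omega(n,n')$ and $\Lambda'=\mathbb Zn+\mathbb Zn'$. Split $u$ and $v$ into letters of interval $c'$. These are dyadic for $(\Lambda',c')$.

Now sort the resulting word as in Lemma 4.2. A pair with classes $n,n'$ is exchanged by (P). Any other pair in the wrong order contains a letter of mixed class. Its total degree therefore exceeds $s$, and it is exchanged by the induction hypothesis for $(\Lambda',c')$. In both cases, the new letters are dyadic for $(\Lambda',c')$ and have mixed class.

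When the process ends, the letters coming from $v$ stand on the left and those coming from $u$ stand on the right. Fusing them gives
$$uv=vw'u$$
with $w'$ ordered.

The intervals $a,a'$ of $u,v$ have ratio a power of $2$, so Proposition 4.1 applies. Each interval $e$ occurring there is a power of $2$ times $c$. It also divides both $ia$ and $ja'$, and hence divides $\omega(in+jn',m)$ for every $m\in\Lambda$.

Expand the factors $\Psi^-$ by (1.1), and discard letters of degree greater than $\ell$. We obtain an ordered word $w$ in letters of mixed class, dyadic for $(\Lambda,c)$, such that $\operatorname{ev}(w)\equiv_\ell\operatorname{ev}(w')$. By Lemma 4.3, $w=w'$ in $\Gamma_\ell^+$. $\square$

*Proof of Theorem C.* If $\omega$ vanishes on $\Lambda$, the word is already ordered. Otherwise, use (F) to give every letter interval $c$. All letters are then dyadic for $(\Lambda,c)$. Exchange adjacent pairs in the wrong order using Proposition 4.4. By Lemma 4.2, this process ends with an ordered word. $\square$

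## 5. From exchange to consistency relations

### 5.1. Integrality of the walls

In this subsection we use the cluster datum $(N,M)$.

**Proposition 5.1.** *For every general point $\theta$, the function $f_\theta$ of $\mathfrak D_B$ has a unique factorisation*
$$f_\theta=\prod_{m\in N^+,\ \theta(m)=0}\operatorname{ev}\big(\psi_{d(m)}[P_m(\theta);m]\big),\qquad P_m(\theta)\in\mathbb Z[q^{\pm1}].$$

*Proof.* Uniqueness follows from (3.1) by induction on degree. For existence we may assume that $r\ge2$, since in rank one there is only the initial wall.

Suppose that the factors of degree less than $k$ have been constructed for every $\theta$. Call their product $g_\theta$, so that $g_\theta\in G(N,M)$ and $f_\theta\equiv_{k-1}g_\theta$. There is at most one $m\in N^+$ of degree $k$ with $\theta(m)=0$. If there is one, write
$$f_\theta\equiv_kg_\theta\,\big(1+c(\theta)y^m\big).\tag{5.1}$$
Otherwise $f_\theta\equiv_kg_\theta$. Fix $m$ of degree $k$. We must show that, for every general $\theta\in m^\perp$,
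$$c(\theta)\in A_m:=\frac{1}{q^{d(m)}-q^{-d(m)}}\,\mathbb Z[q^{\pm1}].$$

Let $\theta,\theta'\in m^\perp$ be general. Choose a generic loop which crosses $m^\perp$ only at $\theta$ and $\theta'$, in opposite directions. This is possible because each of the two open half-spaces remains connected after finitely many cones of codimension two are removed.

Substitute (5.1) into the consistency relation of this loop. The correction factors are central up to degree $k$, and the remaining factors multiply to an element of $G(N,M)$. This element is trivial below degree $k$, and its coefficient of $y^m$ is $\pm(c(\theta)-c(\theta'))$. Lemma 2.3 gives
$$c(\theta)-c(\theta')\in A_m.$$

It remains to find one $\theta'$ with $c(\theta')\in A_m$. Walls are closed, and only finitely many are non-trivial up to degree $k$. So if $\theta'\in m^\perp$ is general and sufficiently close to $\omega(-,m)$, every such wall containing $\theta'$ is incoming.

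Up to degree $k$, the function $f_{\theta'}$ is then either $1$ or some $\Psi_{d_i,0}[e_i]$. Both lie in $G(N,M)$. By (5.1) and Lemma 2.3, we have $c(\theta')\in A_m$. $\square$

### 5.2. Proofs of the main results

*Proof of Theorem A.* Let $K$ be a common multiple of the intervals occurring in $w$ and $w'$. All their letters are adapted to the datum in example (2) of Section 2.1. By Proposition 3.4, Lemma 3.3 applies to this datum with $S=N^+$.

Put $h=w^{-1}w'\in H_1$. Suppose that $h\in H_k$ for some $k\le\ell$. By Lemma 3.3,
$$h=\Bigg(\prod_{|m|=k}\psi_{d(m)}[P_m;m]\Bigg)h',\qquad h'\in H_{k+1}.$$
Taking values and using (3.1) gives
$$1\equiv_k1+\sum_{|m|=k}\frac{P_m}{q^{d(m)}-q^{-d(m)}}\,y^m .$$
Thus every $P_m$ vanishes, and $h\in H_{k+1}$. By induction, $h\in H_{\ell+1}=1$. $\square$

*Proof of Corollary B.* The first assertion is Proposition 5.1. The letters $\psi_{d(n),b}[n]$ are admissible by (2.1). After letters of degree greater than $\ell$ are deleted, the left-hand side of (1.3) is a finite word in these letters. Its value agrees with $1$ up to degree $\ell$. By Theorem A, it is trivial in $\Gamma_\ell$. $\square$

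**Remark 5.2.** Fission cannot be omitted, even for skew-symmetric matrices. For $r=2$ and $\omega(e_2,e_1)=2$, we have
$$\Psi_{1,0}[e_2]\,\Psi_{1,0}[e_1]\equiv_2\Psi_{1,0}[e_1]\,\Psi_{1,1}[e_1+e_2]\,\Psi_{1,-1}[e_1+e_2]\,\Psi_{1,0}[e_2].$$
Every instance of (P) on this lattice has even interval. So (C) and (P) preserve the total exponent of the letters of class $e_1+e_2$ and interval $1$. This exponent is $0$ on the left and $2$ on the right.
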